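\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\sF}{{\mathcal F}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The spectral sequence for toric stacks]
{A short proof of the Joshua--Krishna theorem on the K-theory of toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme with an action of a split torus $T$, and let $G\to T$ be a
homomorphism of diagonalizable groups. Joshua and Krishna constructed a
spectral sequence leading from the G-theory of $[X/T]$ to that of $[X/G]$, and
proved its degeneration for a class of smooth toric stacks. We give a short
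proof of their theorem. The graph of $G\to T$ reduces the construction to one
Koszul complex, and the degeneration follows from the localization sequence.
\end{abstract}

\maketitle

\section{Introduction}
A toric stack is a quotient $[X/G]$, where $X$ is a toric variety and $G$ is a
diagonalizable group acting through a homomorphism to the dense torus $T$.
The K-theory of such a stack is most accessible when $G=T$, and for smooth $X$
this case was determined by Vezzosi and Vistoli \cite{VV}. One therefore wants
a way to pass from $T$ to $G$. For the trivial group, this is provided by a
spectral sequence of Merkurjev \cite{Me1}. Joshua and Krishna
\cite[Theorem~1.1]{JK} obtained such a spectral sequence for every
homomorphism $G\to T$ and every $T$-scheme, together with a degeneration
criterion in the toric case.

Their proof works by decomposing $X$. Noetherian induction and Thomason's
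generic slice theorem reduce the problem to the product of an affine scheme
and a quotient of $T$. This case is settled with a K\"unneth formula for
equivariantly linear schemes. The outcome is an equivalence of module spectra,
from which the spectral sequence is extracted by \cite{EKMM} and a change of
rings. The degeneration is then deduced from the structure theorems of
\cite[\S~6]{VV}.

The goal of this note is to prove the theorem with none of these tools. We
leave $X$ intact and replace $G\to T$ by its graph $G\hookrightarrow G\times T$.
Whatever the kernel and the image of the original map are, the quotient of
$G\times T$ by the graph is $T$, the complement of the coordinate hyperplanes
in an affine space. Removing these hyperplanes produces the spectral sequence.

\subsection{Overview of the main results}
We work over an arbitrary field $k$. Schemes are separated and of finite type
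over $k$, and toric varieties are those associated to fans. A diagonalizable
group $G$ is a product of a split torus and finitely many groups $\mu_m$ with
$m$ invertible in $k$. Its representation ring $R(G)$ is the group ring of its
character group $G^\vee$. We write $\bG^G(X)=\bG([X/G])$ and
$\bK^G(X)=\bK([X/G])$ for the K-theory spectra of equivariant coherent sheaves
and of equivariant vector bundles. Unmarked tensor products of abelian groups
are over $\Z$.

\begin{thm}\label{thm:main}
Let $\phi:G\to T$ be a homomorphism from a diagonalizable group to a split
torus. Let $X$ be a $T$-scheme, regarded as a $G$-scheme through $\phi$.
\begin{enumerate}
\item There is a strongly convergent spectral sequence
\[
E^2_{s,t}=\Tor_s^{R(T)}\bigl(R(G),\bG_t([X/T])\bigr)
\Rightarrow \bG_{s+t}([X/G]).
\]
Its edge map is
\[
\epsilon:R(G)\otimes_{R(T)}\bG_*([X/T])\to\bG_*([X/G]),\qquad
\lambda\otimes x\mapsto\lambda\cdot\phi^*x,
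\]
and $\epsilon$ is bijective in degree zero.
\item Suppose that $X$ is a toric variety with dense torus $T$ and that
$\bG_0([X/T])$ is flat over $R(T)$. Then $E^2_{s,t}=0$ for $s>0$, and
$\epsilon$ is bijective. If $X$ is also smooth, $\epsilon$ is a ring
isomorphism
\[
R(G)\otimes_{R(T)}\bK_*([X/T])\xrightarrow{\ \cong\ }\bK_*([X/G]).
\]
\item The flatness hypothesis holds for every smooth projective toric variety.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.1]{JK}, where (2) is stated for smooth $X$ and
with projectivity in place of flatness. The same use of the graph gives the
refinement to spectra in \cite[Theorem~4.1]{JK}. Put $\bK^G=\bK^G(\Spec k)$.

\begin{thm}\label{thm:spectra}
For $\phi$ and $X$ as in Theorem~\ref{thm:main}(1), the natural map
$\bG([X/T])\wedge^L_{\bK^T}\bK^G\to\bG([X/G])$ is a weak equivalence.
\end{thm}

The closest earlier argument is Merkurjev's treatment of the trivial group
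\cite{Me1,Me2}. It combines the coordinate hyperplanes and the Koszul complex
with Levine's spectral sequence for a family of closed subschemes \cite{Le}
(see \cite[\S~3]{GZ} for a version in cycle homology). These ideas are
borrowed here, and for trivial $G$ our construction is essentially his.
Joshua and Krishna also note that a \emph{closed subgroup} $G$ can be treated
by applying their K\"unneth formula to $T/G$ \cite[Remark~5.2]{JK}. We add two
observations. The first is that the graph makes an arbitrary $\phi$ no harder
than the trivial one. The second is that the usual argument for cellular
schemes ({\sl cf.} \cite[Proposition~6.2]{JK}) works with torus orbits as
cells, which removes the need for \cite{VV}.

The paper is arranged as follows. The standard facts that we use are listed in
\S~\ref{sec:review}. We construct the spectral sequence in \S~\ref{sec:general}
and finish the proof of Theorem~\ref{thm:main} in \S~\ref{sec:toric}. Module
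spectra occur only in \S~\ref{sec:spectra}, where we prove
Theorem~\ref{thm:spectra}.

\section{A review of equivariant G-theory and cubes}\label{sec:review}
This section states the background results in the form in which we need them.

\subsection{G-theory of quotient stacks}
Let $D$ be a diagonalizable group and $Y$ a $D$-scheme. We use Quillen's
additivity theorem \cite[\S~3]{Qu} and four results of Thomason
\cite[2.7, 4.1, 6.2, 5.7]{Th}.
\begin{itemize}
\item \emph{Localization.} For an invariant closed subscheme $Z\subset Y$,
there is a cofiber sequence of connective spectra
$\bG^D(Z)\to\bG^D(Y)\to\bG^D(Y\setminus Z)$. In particular, the second map is
surjective on $\pi_0$.
\item \emph{Homotopy invariance.} For a representation $V$ of $D$, the
pull-back $\bG^D(Y)\to\bG^D(Y\times V)$ is a weak equivalence.
\item \emph{Morita equivalence.} For a closed subgroup $H\subset D$,
restriction to the fiber over the base point is a weak equivalence
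$\bG^D(Y\times D/H)\to\bG^H(Y)$.
\item \emph{Duality.} If $Y$ is smooth, $\bK^D(Y)\to\bG^D(Y)$ is a weak
equivalence.
\end{itemize}

Suppose that $D=G\times T$ and that the factor $G$ acts trivially on $Y$. A
$D$-equivariant coherent sheaf is then the finite direct sum of its weight
sheaves for $G$. These are $T$-equivariant, and morphisms preserve them. As
K-groups commute with finite products and filtered colimits of exact
categories \cite[\S~2]{Qu}, we get
\begin{equation}\label{eq:weights}
\bG^D_*(Y)=\bigoplus_{\lambda\in G^\vee}\lambda\cdot\bG^T_*(Y)
=R(D)\otimes_{R(T)}\bG^T_*(Y).
\end{equation}

\subsection{Total cofibers}
An $n$-cube $A$ consists of spectra $A_I$ for $I\subset\{1,\dots,n\}$ and
compatible maps $A_I\to A_J$ for $J\subset I$. Its total cofiber $C(A)$ is
obtained by taking mapping cones in the $n$ directions, in any order. Thus $C$
preserves cofiber sequences, and $C(A)$ is contractible if all the maps in one
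direction are identities.

The iterated cone is glued from the pieces $A_I\wedge[0,1]^{\wedge I}$.
Filtering it by $|I|$ gives a finite filtration with quotients
$\bigvee_{|I|=s}\Sigma^sA_I$, hence a strongly convergent spectral sequence
\begin{equation}\label{eq:cube}
E^1_{s,t}=\bigoplus_{|I|=s}\pi_tA_I\Rightarrow\pi_{s+t}C(A).
\end{equation}
On the summand $I=\{i_1<\dots<i_s\}$, the differential $d^1$ is the cubical
boundary, that is, the sum of the maps $\pi_tA_I\to\pi_tA_{I\setminus\{i_r\}}$
with signs $(-1)^{r-1}$. The edge map is induced by $A_\emptyset\to C(A)$.

\section{G-theory of general quotient stacks}\label{sec:general}
In this section we obtain Theorem~\ref{thm:main}(1) as a case of
\eqref{eq:cube}. Write $T=\Gm^n\subset\A^n$ and put $D=G\times T$. Let $D$ act
on $X$ and on $\A^n$ by
\[
(g,\tau)\cdot x=\tau x,\qquad (g,\tau)\cdot z=\phi(g)\tau^{-1}z.
\]
The orbit of $1\in\A^n$ is $T$, and its stabilizer is the image of the graph
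$\gamma:G\to D$, $g\mapsto(g,\phi(g))$. Through $\gamma$, the group $G$ acts on
$X$ in the given way. So Morita equivalence reads
\begin{equation}\label{eq:morita}
\bG^D(X\times T)\xrightarrow{\ \simeq\ }\bG^G(X).
\end{equation}

The coordinate function $z_i$ on $\A^n$ has weight $u_i\in D^\vee$, where
$u_i(g,\tau)=\tau_i/\phi(g)_i$. We have
$R(D)=R(G)[u_1^{\pm1},\dots,u_n^{\pm1}]$, and $\gamma^*:R(D)\to R(G)$ is
evaluation at $u_1=\dots=u_n=1$. Hence the Koszul complex $P_\bullet$ of the
regular sequence $1-u_1,\dots,1-u_n$ in $R(D)$ is a resolution
\begin{equation}\label{eq:koszul}
0\to P_n\to\dots\to P_0=R(D)\xrightarrow{\gamma^*}R(G)\to0.
\end{equation}
Since $R(D)$ is free over $R(T)$ and $\gamma^*$ restricts to $\phi^*$ on
$R(T)$, this is a free resolution of the $R(T)$-module $R(G)$.

For an invariant locally closed subscheme $W\subset X\times\A^n$, let
$W_I\subset W$ be defined by $z_i=0$ for $i\in I$. We view sheaves on $W_I$ as
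sheaves on $W$ killed by these $z_i$. The push-forward functors then become
inclusions of subcategories, so $I\mapsto\bG^D(W_I)$ is a strictly commutative
cube. Denote its total cofiber by $C(W)$.

\begin{lem}\label{lem:cofiber}
The maps $C(X\times\A^n)\to C(X\times T)\leftarrow\bG^D(X\times T)$ are weak
equivalences.
\end{lem}
\begin{proof}
For any $W$ and $i$, localization at each vertex gives a cofiber sequence
$C(W_{\{i\}})\to C(W)\to C(W\setminus W_{\{i\}})$. The first term is
contractible, because the maps of its cube in direction $i$ are identities. We
may therefore remove the $n$ hyperplanes from $X\times\A^n$, one at a time,
without changing $C$. What remains is $W=X\times T$, for which $W_I$ is empty
unless $I=\emptyset$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}(1)}]
Apply \eqref{eq:cube} to the cube of $W=X\times\A^n$. By
Lemma~\ref{lem:cofiber} and \eqref{eq:morita}, the abutment is $\bG^G_*(X)$.

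By homotopy invariance, the projections $p_I:W_I\to X$ identify every
$\bG^D_t(W_I)$ with $\bG^D_t(X)$. Let $i\in I$ and $J=I\setminus\{i\}$. For a
$D$-equivariant coherent sheaf $\sF$ on $X$, there is a functorial exact
sequence of equivariant sheaves on $W_J$,
\[
0\to u_i\otimes p_J^*\sF\xrightarrow{\ z_i\ }p_J^*\sF\to p_I^*\sF\to0.
\]
By additivity, the map $\bG^D_t(W_I)\to\bG^D_t(W_J)$ is thus multiplication by
$1-u_i$ on $\bG^D_t(X)$. With \eqref{eq:weights}, this gives isomorphisms of
complexes
\begin{equation}\label{eq:E1}
E^1_{\bullet,t}\cong P_\bullet\otimes_{R(D)}\bG^D_t(X)
\cong P_\bullet\otimes_{R(T)}\bG^T_t(X).
\end{equation}
By \eqref{eq:koszul}, the homology is
$E^2_{s,t}=\Tor^{R(T)}_s(R(G),\bG^T_t(X))$.

The edge map pulls a sheaf on $X$ back to $X\times\A^n$ and restricts it to
$X\times\{1\}$. It is therefore induced by
$\gamma^*:\bG^D_*(X)\to\bG^G_*(X)$, so it equals $\epsilon$. It is bijective in
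degree zero because the spectral sequence lies in the first quadrant.
\end{proof}

\section{Higher K-theory of toric stacks}\label{sec:toric}
We now show that the $T$-equivariant G-theory of a toric variety is determined
by its degree zero part, and deduce the degeneration. For a $T$-scheme $Y$, let
\[
\rho_Y:\bG^T_0(Y)\otimes\bK_*(k)\to\bG^T_*(Y)
\]
be the product map. It sends $[\sF]\otimes a$ to the image of $a$ under the
exact functor $\sF\otimes_k-$.

Call a $T$-scheme a \emph{cell} if it is a representation of $T$ or the
quotient $T/H$ by a subtorus. The map $\rho$ is bijective for every cell.
Indeed, Morita equivalence and the weight decomposition give
$\bG^T_*(T/H)=\bG^H_*(\Spec k)=R(H)\otimes\bK_*(k)$, and homotopy invariance
reduces a representation to the point $T/T$.

\begin{lem}\label{lem:cells}
Let $Z$ be an invariant closed subscheme of a $T$-scheme $Y$, with complement
$U$. If $\rho_Z$ and $\rho_U$ are bijective, then so is $\rho_Y$, and
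$0\to\bG^T_*(Z)\to\bG^T_*(Y)\to\bG^T_*(U)\to0$ is exact.
\end{lem}
\begin{proof}
Localization gives a commutative diagram with exact rows
\[
\begin{CD}
\bG^T_0(Z)\otimes\bK_*(k)@>>>\bG^T_0(Y)\otimes\bK_*(k)@>>>
\bG^T_0(U)\otimes\bK_*(k)\\
@V{\rho_Z}VV @V{\rho_Y}VV @V{\rho_U}VV\\
\bG^T_*(Z)@>{i_*}>>\bG^T_*(Y)@>{j^*}>>\bG^T_*(U)
\end{CD}
\]
whose upper right arrow is surjective. As $\rho_U$ is surjective, $j^*$ is
surjective in all degrees. The boundary maps of the localization sequence
therefore vanish, and $i_*$ is injective. The snake lemma now shows that
$\rho_Y$ is bijective.
\end{proof}

\begin{prop}\label{prop:toric}
If $X$ is a toric variety with dense torus $T$, then $\rho_X$ is bijective. If
$X$ is also smooth and projective, then $\bG^T_0(X)$ is free over $R(T)$.
\end{prop}
\begin{proof}
We use the usual description of a toric variety by orbits and affine charts
\cite{Da,Fu}. There are finitely many orbits, and each is a cell. List them by
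decreasing dimension. The union of the first $j$ orbits is open, so the first
assertion follows from Lemma~\ref{lem:cells} by induction on $j$.

For the second, we recall the classical paving of $X$ ({\sl cf.}
\cite[\S~5.2]{Fu}). The fan of $X$ is the normal fan of a simple polytope, and
the orbits $O_F$ correspond to its nonempty faces $F$. For a vertex $v$, the
open chart $U_v=\bigcup_{F\ni v}O_F$ is a representation of $T$ with one
coordinate for each edge at $v$. The coordinates that are nonzero on $O_F$ are
those of the edges lying in $F$.

Order the vertices $v_1,\dots,v_m$ by increasing height for a generic linear
function, and put $X_j=U_{v_1}\cup\dots\cup U_{v_j}$ and $X_0=\emptyset$. An
orbit $O_F\subset U_{v_j}$ misses $X_{j-1}$ exactly when $v_j$ is the lowest
vertex of $F$, that is, when all edges of $F$ at $v_j$ point upwards. So
$X_j\setminus X_{j-1}$ is the coordinate subspace of $U_{v_j}$ belonging to the
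upward edges. Lemma~\ref{lem:cells} and homotopy invariance give, inductively,
exact sequences of $R(T)$-modules
\[
0\to R(T)\to\bG^T_0(X_j)\to\bG^T_0(X_{j-1})\to0.
\]
Hence $\bG^T_0(X)$ is free of rank $m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}(2) and (3)}]
By \eqref{eq:E1} and Proposition~\ref{prop:toric},
\[
E^1_{\bullet,t}\cong\bigl(\bK_t(k)\otimes P_\bullet\bigr)
\otimes_{R(T)}\bG^T_0(X).
\]
The sequence \eqref{eq:koszul} is a bounded exact sequence of free abelian
groups, so it stays exact after tensoring with $\bK_t(k)$. By flatness, it
stays exact after further tensoring over $R(T)$ with $\bG^T_0(X)$. Thus
$E^2_{s,t}=0$ for $s>0$, and the edge map $\epsilon$ is bijective.

If $X$ is smooth, duality replaces $\bG$ by $\bK$. The map $\epsilon$ is then
multiplicative, because $\phi^*$ is a ring homomorphism and $\bK^G_*(X)$ is an
$R(G)$-algebra. This proves (2). Part (3) follows from the second assertion of
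Proposition~\ref{prop:toric}.
\end{proof}

\section{Base change for the G-theory spectra}\label{sec:spectra}
We conclude with the statement about spectra, keeping the notation of
\S~\ref{sec:general}. The two-out-of-three step below is the usual one in
proofs of K\"unneth formulas, as in \cite[Proposition~5.1]{JK}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:spectra}}]
Let $V\subset\A^n$ be a product of $n$ factors, each equal to $\{0\}$, $\A^1$
or $\Gm$. Let $\bK^T$ act on $\bG^D(V)$ through the projection $D\to T$. The
external tensor product over $k$ is exact in each variable and defines a map
\[
\kappa_V:\bG^T(X)\wedge^L_{\bK^T}\bG^D(V)\to\bG^D(X\times V),
\]
compatible with flat pull-back and with push-forward along closed immersions
in $V$. We claim that $\kappa_V$ is a weak equivalence.

For $V=\{0\}$, the module $\bG^D(V)$ is $\bigvee_{G^\vee}\bK^T$ by
\eqref{eq:weights}, and $\kappa_V$ is the equivalence
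$\bigvee_{G^\vee}\bG^T(X)\to\bG^D(X)$ of \eqref{eq:weights}. Homotopy
invariance gives the claim whenever $V$ has no factor $\Gm$. If
$V=V'\times\Gm$, then $V$ is the complement of $V'\times\{0\}$ in
$V'\times\A^1$. Both sides of $\kappa$ turn this decomposition into a cofiber
sequence, so the claim follows by induction on the number of factors $\Gm$.

Now take $V=T$ and restrict to $1\in T$. By \eqref{eq:morita}, applied to
$\Spec k$ and to $X$, this identifies $\kappa_T$ with the natural map
$\bG^T(X)\wedge^L_{\bK^T}\bK^G\to\bG^G(X)$.
\end{proof}

\end{document}
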